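\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\M}{{\mathtt M}}
\newcommand{\A}{{\mathtt A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[Complete expansion of a Lyapunov exponent]
{Complete asymptotic expansion of the leading Lyapunov exponent of a product of random $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transfer matrices of the random field Ising chain depend on a small parameter $\eps$ and on a positive random variable $Z$. Genovese, Giacomin and Greenblatt proved that their Lyapunov exponent is $C\eps^{2\alpha}+O(\eps^{2\alpha+\varkappa})$ when $Z$ has a compactly supported $C^1$ density and the positive root $\alpha$ of $\E Z^s=1$ is less than one. We obtain the expansion to all orders, for every $\alpha>0$ and every absolutely continuous or lattice law with finite positive and negative moments. Its exponents are integers plus alternating sums of complex roots of $\E Z^s=1$, and it generically contains logarithms. For an arbitrary law we give a closed formula for the first singular terms. For $\alpha<1$ this leads to the optimal $\varkappa$, and to a necessary and sufficient condition for some $\varkappa>0$ to exist. Finally, we show that the expansion can diverge, and that for a discrete non-lattice law it can fail to exist.
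\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random transfer matrices and the Derrida--Hilhorst singularity}
Let $Z,Z_1,Z_2,\dots$ be independent positive random variables with a common non-degenerate law $\mu$. For $\eps\in(0,1)$ set
\begin{equation}
M_n^\eps:=\begin{pmatrix}1&\eps\\ \eps Z_n&Z_n\end{pmatrix},
\qquad
\cL(\eps):=\lim_{n\to\infty}\frac1n\E\log\|M_n^\eps\cdots M_1^\eps\|.
\end{equation}
Up to an elementary term, $\cL$ is the free energy of the Ising chain in a random field, and $\eps\searrow0$ is the limit of strong coupling. The same limit governs the critical behavior of the McCoy--Wu model \cite{MW,CGG}. Throughout the paper we assume that
\begin{equation}\label{eq:alpha}
\E Z^\alpha=1\quad\text{for some }\alpha>0 .
\end{equation}

For $\alpha<1$, Derrida and Hilhorst \cite{DH} predicted that $\cL(\eps)\sim C_\mu\eps^{2\alpha}$. Genovese, Giacomin and Greenblatt \cite{GGG} proved that
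\begin{equation}\label{eq:GGG}
\cL(\eps)=C_\mu\eps^{2\alpha}+O(\eps^{2\alpha+\varkappa}),\qquad C_\mu,\varkappa>0,
\end{equation}
if $\alpha<1$ and $\mu$ has a $C^1$ density with compact support in $(0,\infty)$. Their proof allows any $\varkappa<\min(\alpha,1-\alpha,\delta)$, where $\delta$ is such that $\alpha$ is the only solution of $\E Z^s=1$ with $\alpha\le\Re s\le\alpha+\delta$. They suggested that the existence of such a $\delta$, together with a moment condition, should be enough for \eqref{eq:GGG}.

For $\alpha\ge1$, Havret \cite{Havret} established the regular terms $\eps^{2n}$, $n<\alpha$, and bounded the remainder from both sides. The balanced case $\E\log Z=0$, which \eqref{eq:alpha} excludes, is treated in \cite{GG,CGGH}. In the weak disorder limit the Lyapunov exponent is expressed by a ratio of Bessel functions, which can be expanded to any order \cite{CGG}. For the matrix product itself we know of no rigorous identification, for a general class of laws, of terms beyond $\eps^{2\alpha}$. These terms are the subject of this paper.

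\subsection{Working definitions and main results}
We write
\[
t:=\eps^2,\qquad \M(s):=\E Z^s,
\]
and we take $t\le1/2$. A \emph{root} is a complex solution of $\M(s)=1$. By convexity $|\M(s)|\le\M(\Re s)<1$ for $0<\Re s<\alpha$. The roots therefore split into a set $\cR_+\subset\{\Re s\ge\alpha\}$ and a set $\cR_-\subset\{\Re s\le0\}$, and the latter contains $0$. Define
\begin{equation}\label{eq:Lambda}
\Lambda:=\Big\{n+\sum_{i=1}^k\rho_i-\sum_{i=1}^{k-1}\zeta_i:\ n\in\N_0,\ k\ge1,\ \rho_i\in\cR_+,\ \zeta_i\in\cR_-\Big\}.
\end{equation}

We call $\mu$ \emph{lattice} if $\log Z\in d\Z$ almost surely for some $d>0$, which we take maximal. In this case \emph{roots and exponents are identified modulo $(2\pi i/d)\Z$}, unless we say otherwise. A \emph{log-polynomial} is a polynomial in $\log t$. Its coefficients are constants in the non-lattice case, and bounded $d$-periodic functions of $\log t$ in the lattice case.

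\begin{theorem}\label{th:main}
Let $\beta>0$ and suppose that
\begin{enumerate}
\item $\M(s)<\infty$ for $\alpha-\beta<s<\alpha+\beta$;
\item there are finitely many roots with $|\Re s-\alpha|<\beta$.
\end{enumerate}
Then there are real numbers $\ell_n$ and log-polynomials $\Pi_\lambda$ such that, for every $r<\alpha+\beta$,
\begin{equation}\label{eq:main}
\cL(\eps)=\sum_{1\le n<\alpha+\beta}\ell_nt^n+\sum_{\lambda\in\Lambda,\ \Re\lambda<\alpha+\beta}t^\lambda\,\Pi_\lambda(t)+O(t^r).
\end{equation}
In particular, if $\M$ is finite on $\mathbb R$ and $\mu$ is absolutely continuous or lattice, then $\cL$ has such an expansion to every order.
\end{theorem}

The second sum is finite, because it involves only the roots in (2). If (1) holds, then (2) holds for every smaller $\beta$ when $\mu$ is absolutely continuous, by the Riemann--Lebesgue lemma, and when $\mu$ is lattice, by periodicity. This gives the last assertion. No negative moment is needed when $\beta\le\alpha$.

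The first singular terms have a closed form which needs neither (1) nor (2). Let $X:=\sum_{k\ge1}Z_1\cdots Z_k$ be Kesten's variable \cite{Kesten} and let $X'$ be an independent copy. By subadditivity or Minkowski's inequality, $\E X^\theta<\infty$ for $0<\theta<\alpha$. Set
\begin{gather}
\cL_1(t):=\E\log\frac{1+tX(1+X')}{1+tXX'},\qquad
\A(s):=\E\big[(1+X)^s-X^s\big],\\
\Phi(s):=\frac{\pi}{s\sin\pi s}\,\frac{\M(s)\A(s)^2}{1-\M(s)},\qquad
C_\rho:=\frac{\pi\,\A(\rho)^2}{\rho\sin(\pi\rho)\,\M'(\rho)} .
\end{gather}
The function $\A$ is holomorphic for $0<\Re s<\alpha+1$ and is $O(|s|)$ in closed substrips. Its value at $\alpha$ appears in Goldie's formula for the tail of $X$ \cite{Goldie}. At a simple non-integer root $\rho$ of this strip, the residue of $\Phi$ is $-C_\rho$.

\begin{theorem}\label{th:first}
Assume only \eqref{eq:alpha}. There is a polynomial $Q$ of degree at most $\lceil\alpha\rceil$, equal to zero if $\alpha\le1$, such that
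\begin{equation}\label{eq:first}
\cL(\eps)=\cL_1(t)+Q(t)+O(t^r)\qquad\text{for every }r<\alpha+\min(\alpha,1).
\end{equation}
Moreover $\cL_1(t)=\frac1{2\pi i}\int_{\Re s=c}\Phi(s)t^s\dd s$ for $0<c<\min(\alpha,1)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha<1$.
\begin{enumerate}
\item[(i)] Suppose $\M(s)<\infty$ for some $s>\alpha$. Then \eqref{eq:GGG} holds if and only if the point $\alpha$ is the only pole of $\Phi$ (with no identification of poles) in some strip $0<\Re s<\alpha+\delta$. In that case $C_\mu=C_\alpha$.
\item[(ii)] Suppose that $\mu$ is absolutely continuous and that $\M$ is finite on a neighborhood of $[0,2\alpha]$. Then, for some $r>2\alpha$,
\begin{equation}\label{eq:second}
\cL(\eps)=-\sum_{0<\Re s\le2\alpha}\operatorname{Res}\big[\Phi(s)t^s\big]+\frac{C_\alpha^2}{|\E\log Z|}\,t^{2\alpha}+O(t^r).
\end{equation}
\end{enumerate}
\end{corollary}

The poles of $\Phi$ in these strips are among the roots and the point $1$. Hence (i) confirms the suggestion of \cite{GGG}. By (ii), \eqref{eq:GGG} holds for every $\varkappa<2(r_*-\alpha)$, where $r_*$ is the least of $2\alpha$ and the real parts of the poles other than $\alpha$. This bound is at least twice that of \cite{GGG}. It is optimal, except possibly when $\alpha=1/2$, where the last term of \eqref{eq:second} may cancel the residue at $1$.

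The logarithms in \eqref{eq:main} are not only due to coincidences between exponents. Call $\mu$ \emph{non-resonant} if $\alpha$ is congruent modulo $\Z$ neither to another root nor to a number of the form \eqref{eq:Lambda} with $k\ge2$. In particular $\alpha$ is then not an integer. Put
\begin{equation}\label{eq:chi}
\chi(s):=\frac{s}{\M'(s)}\Big[s+\frac{(s+1)\M(s+1)}{1-\M(s+1)}+\frac{(s-1)\M(s-1)}{1-\M(s-1)}\Big].
\end{equation}

\begin{theorem}\label{th:log}
Let $\M$ be finite on $\mathbb R$, and let $\mu$ be non-resonant and either absolutely continuous or lattice. For $N\in\N_0$ the log-polynomial $\Pi_{\alpha+N}$ has degree at most $N$, and its coefficient of $(\log t)^N$ is
\begin{equation}\label{eq:HN}
H_N(t)=\frac1{N!}\sum_\rho C_\rho\,\chi(\rho)^N\,t^{\rho-\alpha}.
\end{equation}
Here $\rho=\alpha$ in the absolutely continuous case, and $\rho$ runs over $\alpha+(2\pi i/d)\Z$ in the lattice case.
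\end{theorem}

Changing the temperature replaces $Z$ by $Z^\tau$ and divides all roots by $\tau$. Non-resonance then holds for all but countably many $\tau>0$. So does $\chi\ne0$ at the positive root: there, $\tau$ times the bracket in \eqref{eq:chi} is meromorphic in $\tau$ and tends to $-\alpha$ as $\tau\to\infty$. Thus a term $\eps^{2\alpha+2}\log\eps$ is generically present.

Two strengthenings of Theorem~\ref{th:main} suggest themselves: absolute convergence of the series, and removal of (2). Both fail, even for two-valued fields.

\begin{theorem}\label{th:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] If $Z$ takes two values $z$ and $1/z$, and $\alpha$ is irrational, then Theorem~\ref{th:log} applies. The amplitude $H_0$ of $\eps^{2\alpha}$ is not constant, and $\sum_N\|H_N\|_\infty u^N=\infty$ for every $u>0$.
\item[(b)] If $Z$ takes the values $3$ and $1/16$ with equal probability, then $\cL(\eps)$ is not of the form $\sum_{\lambda\in E}t^\lambda\Pi_\lambda(t)+O(t)$ for any finite set $E\subset\mathbb C$ and any log-polynomials $\Pi_\lambda$.
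\end{enumerate}
\end{theorem}

\subsection{The Derrida--Hilhorst approach, iterated}
This subsection is heuristic, apart from the definitions. On directions the matrices act by $y\mapsto Zh_t(y)$, where $h_t(y):=(y+t)/(1+y)$. We write
\begin{equation}
Kf(y):=\E f(Zy),\qquad P_tf:=(Kf)\circ h_t .
\end{equation}
Derrida and Hilhorst distinguish two regimes.
\begin{itemize}
\item[I.] In the outer regime $y$ is of order one, and $P_t$ is close to
\[Sf(y):=(Kf)\big(y/(1+y)\big).\]
\item[II.] In the inner regime $x:=y/t$ is of order one, and $P_t$ is close to
\[Tg(x):=(Kg)(1+x).\]
\end{itemize}
In between, $P_t$ is close to $K$, which fixes $y^s$ whenever $s$ is a root.

A solution of the outer problem contains powers $y^{\rho}=t^\rho x^\rho$ with $\rho\in\cR_+$. These drive the inner problem and contribute $t^\rho$ to $\cL$. The inner response contains powers $t^\rho x^\zeta=t^{\rho-\zeta}y^\zeta$ with $\zeta\in\cR_-$. These drive the outer problem again, producing $t^{\rho-\zeta}y^{\rho'}$ and hence a contribution $t^{\rho-\zeta+\rho'}$. Continuing in this way leads to \eqref{eq:Lambda}.

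\subsection{Strategy of the proof and structure of the paper}
The proof in \cite{GGG} glues two limiting measures into an approximately invariant one. We work instead with the dual problem, the Poisson equation
\[
F-P_tF=\log(1+y)-\cL .
\]
Its data are holomorphic in a half-plane whatever $\mu$ is. Mellin transforms therefore decay exponentially, and $\mu$ needs no smoothness.

Several ingredients are borrowed. The two regimes come from \cite{DH,GGG}. Functional equations for averages such as $\E\log(1+yX)$ are a standard tool for solvable disordered chains \cite{NL}. The Mellin analysis of Kesten's variable, with poles at integer translates of the roots, is due to de Calan, Luck, Nieuwenhuizen and Petritis \cite{dC}. Passing the error back and forth between two limiting problems is the method of compound asymptotic expansions \cite{MNP}.

Section~\ref{sec:poisson} reduces the problem to finding approximate solutions. Section~\ref{sec:limit} solves the two limiting equations, and Section~\ref{sec:asym} expands their solutions. Theorem~\ref{th:main} is proved in Section~\ref{sec:all}, Theorem~\ref{th:first} and Corollary~\ref{cor} in Section~\ref{sec:first}, and Theorems~\ref{th:log} and~\ref{th:sharp} in Section~\ref{sec:log}.

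\subsection{Perspectives}
\begin{itemize}
\item We do not prove that every $\lambda\in\Lambda$ occurs with a nonzero coefficient. Nor do we know whether $\A$ can vanish at a root, which is why Corollary~\ref{cor} is phrased in terms of poles.
\item For laws with infinitely many roots in a strip, Theorem~\ref{th:first} replaces the expansion below the order $t^{\alpha+\min(\alpha,1)}$. We have no comparably explicit formula beyond that order.
\item If $\E Z^{-\alpha}=1$ for some $\alpha>0$ and $\log Z$ is integrable, our results apply through the identity $\cL_Z=\E\log Z+\cL_{1/Z}$. The estimates are not uniform as $\alpha\to0$.
\end{itemize}

\section{Estimating the Lyapunov exponent with approximate solutions}\label{sec:poisson}

\begin{lemma}\label{lem:compare}
Let $0<\theta<\alpha$ and $\lambda,\ell\in\mathbb C$. Let $F$ be a measurable function on $(0,\infty)$ with $F=O((1+y)^c)$, where $c>0$ and $\M(c)<\infty$. If
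\[
\big|\lambda\log(1+y)+P_tF(y)-F(y)-\ell\big|\le\delta\,(y+t)^\theta\qquad\text{for all }y>0,
\]
then $|\lambda\cL(\eps)-\ell|\le\delta\,t^\theta\,\E(1+2X)^\theta$.
\end{lemma}

\begin{proof}
Let $\sigma_0=t$ and $\sigma_k=Z_kh_t(\sigma_{k-1})\le Z_k$. Then
\[
M_k^\eps\binom{\eps}{\sigma_{k-1}}=(1+\sigma_{k-1})\binom{\eps}{\sigma_k}.
\]
The norm of a positive matrix is comparable to the norm of its image of a fixed positive vector. Hence $\cL(\eps)=\lim_n\frac1n\sum_{k=1}^n\E\log(1+\sigma_k)$.

Since $\sigma_k/t\le Z_k(1+\sigma_{k-1}/t)$, the variable $\sigma_k/t$ is stochastically smaller than $2X$ for $k\ge1$. Evaluate the hypothesis at $\sigma_k$, take expectations and average over $k$. The terms containing $F$ telescope, and $\E|F(\sigma_k)|$ is bounded in $k$.
\end{proof}

We call $\log(1+y)+P_tF-F-\ell$ the \emph{residual} of $(F,\ell)$. Polynomial parts of a residual are removed with the identity
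\begin{equation}\label{eq:mono}
(P_t-1)(t^jy^i)=t^j\big[\M(i)(y+t)^i(1+y)^{-i}-y^i\big].
\end{equation}
Order the monomials by total degree and then by degree in $t$. The Taylor series of \eqref{eq:mono} is $(\M(i)-1)t^jy^i$ plus later monomials. If $\M(i)$ is finite and different from $1$, we can thus remove $t^jy^i$ from a residual, without affecting earlier monomials, by adding a multiple of $t^jy^i$ to $F$. Monomials with $i=0$ are absorbed into $\ell$.

\section{Solution of the two limiting equations}\label{sec:limit}

From now on, functions of one variable are holomorphic in the right half-plane. Bounds are uniform on each sector $|\arg y|\le\phi<\pi/2$, and they hold on the whole sector unless a limit is indicated. We write $D:=y\,\mathrm d/\mathrm dy$. By Cauchy's estimates, a bound on $f$ by powers of $|y|$ also holds for $D^kf$.

\begin{lemma}\label{lem:outer}
Let $0<\theta<\alpha$, $r\ge\theta$ and $\M(r)<\infty$. If $e=O(|y|^\theta+|y|^r)$, then $f-Sf=e$ has exactly one solution satisfying the same bound.
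\end{lemma}

\begin{proof}
The map $h_0$ sends each sector into itself, and $|h_0(y)|\le\min(1,|y|)$. Hence $|S^ke(y)|\le C\M(\theta)^k|y|^\theta$ for $k\ge1$, and $f=\sum_{k\ge0}S^ke$ is a solution. The same estimate gives uniqueness.
\end{proof}

Since $X$ has the law of $Z(1+X)$, the solution for $e=\log(1+y)$ is
\begin{equation}\label{eq:F0}
F_0(y):=\E\log\big(1+y(1+X)\big),\quad\text{with}\quad G(y):=KF_0(y)=\E\log(1+yX).
\end{equation}

\begin{lemma}\label{lem:inner}
Let $0<\theta<\alpha$ and $e=O((1+|x|)^\theta)$. There is $\gamma<1$ such that $T^ke-\E e(X)=O(\gamma^k(1+|x|)^\theta)$. Consequently $g:=\sum_{k\ge0}(T^ke-\E e(X))$ is $O((1+|x|)^\theta)$ and solves
\[
g-Tg=e-\E e(X).
\]
\end{lemma}

\begin{proof}
We have $T^{k+1}e(x)=\E(Ke)(u+v)$ with
\[
u=1+\sum_{j=1}^kZ_1\cdots Z_j\in[1,1+X],\qquad v=Z_1\cdots Z_k\,x .
\]
Put $\vartheta=\min(\theta,1)$. Use the bound on the derivative when $|v|\le u$, and the bound on the function otherwise. This gives
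\[
|Ke(u+v)-Ke(u)|\le C\big(|v|^\theta+u^{\theta-\vartheta}|v|^\vartheta\big).
\]
By H\"older's inequality,
\[
|T^{k+1}e(x)-\E Ke(u)|\le C\,\M(\theta)^{k\vartheta/\theta}(1+|x|)^\theta .
\]
The law of $X$ is invariant for $T$. Integrating the last bound against it shows that $\E Ke(u)$ may be replaced by $\E e(X)$.
\end{proof}

\section{Asymptotic behavior of the limiting solutions}\label{sec:asym}

Let $J$ be the interior of the real interval on which $\M$ is finite. In this section we use only that $\M<1$ somewhere in $J$, so the results also apply to $1/Z$.

\subsection{Modes and expansions}
A \emph{mode of exponent $s$} is a function $y^s\sum_{k=0}^{k_0}a_k(y)(\log y)^k$. The $a_k$ are constants in the non-lattice case. In the lattice case they are holomorphic and satisfy $a_k(e^dy)=a_k(y)$.

The modes of exponent $s$ form a vector space which is stable under $D$. Let $\Re s\in J$. The operator $K$ commutes with multiplication by the $a_k$, and for a polynomial $\Pi$,
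\[
K\big[y^s\Pi(\log y)\big]=y^s\sum_{j\ge0}\frac{\M^{(j)}(s)}{j!}\,\Pi^{(j)}(\log y).
\]
Thus $1-K$ maps the modes of exponent $s$ onto themselves. If $s$ is not a root, it is injective and preserves the degree in $\log y$. If $s$ is a simple root, it lowers the degree by one.

We say that $f$ has an \emph{expansion of order $m$ with exponents in $E$} if
\[
f=\sum_sf_s+O(|y|^{m'})\quad\text{as }y\to0,\quad\text{for every }m'<m,
\]
where the sum is finite and $f_s$ is a mode of exponent $s\in E$ with $\Re s<m$. We use the following standard property of exponential polynomials. In the lattice case it follows by restriction to geometric progressions of ratio $e^{-d}$.
\begin{enumerate}
\item[(U)] If a finite sum of modes with distinct exponents of real part less than $m$ is $O(y^m)$ as $y\searrow0$, then each of them is zero. The same holds for sums $\sum t^\lambda\Pi_\lambda(t)$.
\end{enumerate}
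We also use the Taylor series
\begin{equation}\label{eq:taylor}
w\big(y(1+u)\big)\sim\sum_{j\ge0}u^j\tbinom Djw(y),\qquad
w\big(y/(1+u)\big)\sim\sum_{i\ge0}u^i\tbinom{-D}iw(y).
\end{equation}

\begin{lemma}\label{lem:K}
Let $c<m$, $[c,m)\subset J$, $c'\ge c$ and $\M(c')<\infty$. If $f=O(|y|^c+|y|^{c'})$ has an expansion of order $m$ with modes $f_s$, then $Kf$ has one with modes $Kf_s$.
\end{lemma}

\begin{proof}
By (U) the exponents have real part in $[c,m)$. For $m'$ close to $m$, the difference $f-\sum f_s$ is $O(|y|^{m'}+|y|^{\max(m',c')})$ on whole sectors. This bound is preserved by $K$.
\end{proof}

\subsection{Mellin analysis}
We write $\hat f(s):=\int_0^\infty f(y)y^{-s-1}\dd y$, so that $\widehat{Kf}=\M\hat f$.

\begin{lemma}\label{lem:shift}
Let $I\subset J$ be an open interval. Let $\psi$ be meromorphic with finitely many poles in the strip $\Re s\in I$ (with no identification of poles). Suppose that, for every $\phi<\pi/2$, $\psi(s)=O(e^{-\phi|\Im s|})$ at infinity in closed substrips. In the non-lattice case suppose also that $\psi/(1-\M)$ has finitely many poles.

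If $c\in I$ is not the real part of a pole of $\psi/(1-\M)$, then
\[
f_c(y):=\frac1{2\pi i}\int_{\Re s=c}\frac{\psi(s)}{1-\M(s)}\,y^s\dd s=O(|y|^c).
\]
For two such values $c<c'$, the difference $f_c-f_{c'}$ is minus the sum of the residues between the two lines. It is a finite sum of modes whose exponents are poles.
\end{lemma}

\begin{proof}
Fix a closed substrip and a small $\eta>0$. We claim that there is $c_\eta>0$ such that every point of the substrip is the center of a circle of radius at most $\eta$ on which $|1-\M|\ge c_\eta$.

Otherwise there are points $s_k$ for which this fails with $c_\eta=1/k$. The functions $\M(\cdot+i\Im s_k)$ are locally uniformly bounded on $\{\Re s\in J\}$. Along a subsequence they converge locally uniformly to some $\M_\infty$, and $\Re s_k\to s_\infty$. We have $\M_\infty\not\equiv1$, since $|\M_\infty(s)|\le\M(\Re s)$. So $1-\M_\infty$ has no zero on some circle of radius at most $\eta$ around $s_\infty$. This is a contradiction for large $k$.

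By the claim and the maximum principle, $\psi/(1-\M)=O(e^{-\phi|\Im s|})$ at distance more than $\eta$ from its poles. This gives the bound on $f_c$ and justifies moving the contour. Each residue is a mode. In the lattice case the principal parts of $1/(1-\M)$ are periodic, and $\psi$ and its derivatives decay as above. The residues over a class modulo $(2\pi i/d)\Z$ therefore add up to a mode.
\end{proof}

\subsection{Expansion of the solutions}

\begin{proposition}\label{prop:wall}
Let $c<m$, $[c,m)\subset J$ and $\M(c)<1$. Suppose that the set $\cR$ of roots with $c<\Re s<m$ is finite. Let $f=O(|y|^c+|y|^{c'})$, where $c'\ge c$ and $\M(c')<\infty$.

If $f-Sf$ has an expansion of order $m$ with exponents in $E\subset\{\Re s>c\}$, then $f$ has an expansion of order $m$ with exponents in $(E\cup\cR)+\N_0$.
\end{proposition}

\begin{proof}
The function $f$ has an empty expansion of order $c$. We show that an expansion of order $m_0<m$ with the stated exponents improves to one of order $m_1=\min(m_0+1,m)$.

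Apply \eqref{eq:taylor} to the modes of $Kf$, and the derivative bound to its remainder. This shows that $Sf-Kf$ has an expansion of order $m_0+1$, whose exponents are those of $f$ plus positive integers. Hence
\[
(1-K)f=(f-Sf)+(Sf-Kf)
\]
has an expansion of order $m_1$ with exponents in $(E\cup\cR)+\N_0$.

Fix $m'<m_1$ close to $m_1$, and put $c''=\max(c',m')$. Since $1-K$ is onto on modes, we can subtract from $f$ modes with these exponents to obtain $f_1=O(|y|^c+|y|^{c''})$ with $(1-K)f_1=O(|y|^{m'})$ at $0$.

For a large integer $N$, the function $(1-e^{-y})^Nf_1$ is $O(|y|^{c''})$ on whole sectors. Set
\[
f_2:=f_1-(1-e^{-y})^Nf_1,\qquad v:=(1-K)f_2 .
\]
Then $v=O(|y|^{m'})$ at $0$. Choose $c_0\in J$ with $c_0<c$ and $\M(c_0)<1$. As $f_2$ decays exponentially at infinity, both $f_2$ and $v$ are $O(|y|^{c_0})$ on whole sectors.

It follows that $\hat v$ is holomorphic for $c_0<\Re s<m'$. Rotating the ray of integration shows that it has the decay required in Lemma~\ref{lem:shift}. For $c_0<\Re s<c$ we have $\hat f_2=\hat v/(1-\M)$. By Mellin inversion and Lemma~\ref{lem:shift}, $f_2$ has an expansion of order $m'$ with exponents in $\cR$. So has $f_1$. Finally let $m'\nearrow m_1$; by (U) the modes of $f$ do not depend on $m'$.
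\end{proof}

The substitution $q=1/x$ turns $T$ into the operator $S$ of the variable $1/Z$. Hence Proposition~\ref{prop:wall}, applied to $1/Z$ with $c=-\theta$ and $c'=0$, expands the solutions of Lemma~\ref{lem:inner} at $x=\infty$. The roots that enter are then the numbers $-\zeta$ with $\zeta\in\cR_-$.

\section{An approximate solution to all orders}\label{sec:all}

In this section we assume (1) and (2) of Theorem~\ref{th:main}.

\subsection{Outer and inner terms}
Consider the finite sets
\[
\cA:=\{a\in\Lambda:\Re a<\alpha+\beta\},\qquad
\cB:=\{b\in\N_0\cup(\Lambda-\cR_-):\Re b<\beta\}.
\]
As long as the real parts stay in the allowed ranges,
\begin{equation}\label{eq:closure}
\cA+\N_0\subset\cA,\qquad\cB+\N_0\subset\cB,\qquad\cB+\cR_+\subset\cA,\qquad\cA-\cR_-\subset\cB .
\end{equation}
Choose $\theta<\alpha$ and $\beta'<\beta$ so close to $\alpha$ and $\beta$ that, with $r:=\theta+\beta'$,
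\begin{itemize}
\item $\Re a<r$ and $\Re b<\beta'$ for all $a\in\cA$ and $b\in\cB$;
\item $[r,\alpha+\beta)$ contains no integer;
\item $[\theta,\alpha)$ contains no integer and no $\Re(a-b)$ with $a\in\cA$, $b\in\cB$.
\end{itemize}
In particular
\begin{equation}\label{eq:orders}
\alpha+\beta-\Re b>\theta,\qquad\beta-\Re a>-\theta .
\end{equation}
Write $x=y/t$ and $q=t/y$. A function of $y>0$ and $t$ is \emph{negligible} if it is $O(|\log t|^Ct^{\beta'}(y+t)^\theta)$ for some $C$. We use two kinds of building blocks, in which $k\in\N_0$.
\begin{itemize}
\item An \emph{outer term} of index $b\in\cB$ is $t^b(\log t)^kf(y)$, where $f=O(|y|^\theta+|y|^r)$ and $f$ has an expansion of order $\alpha+\beta-\Re b$ with exponents in $\cA-b$. Its \emph{level} is $\Re b+\theta$.
\item An \emph{inner term} of index $a\in\cA$ is $t^a(\log t)^kg(x)$, where $g=O((1+|x|)^\theta)$ and $q\mapsto g(1/q)$ has an expansion of order $\beta-\Re a$ with exponents in $\cB-a$. Its \emph{level} is $\Re a$.
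\end{itemize}
In the lattice case $f$ and $g$ may also depend on the phase $\log t\bmod d$, with bounds and degrees that are uniform in the phase. The constructions of Sections~\ref{sec:limit} and~\ref{sec:asym} preserve this uniformity, since they are linear and their bounds depend only on bounds for the data.

A \emph{corner term} of index $(a,b)$ is $t^b$ times a polynomial in $\log t$ whose coefficients are modes in $y$ of exponent $a-b$, again possibly depending on the phase. Equivalently, it is $t^a$ times a polynomial in $\log t$ whose coefficients are modes in $q$ of exponent $b-a$. By (U) and the choice of $\theta$, the corner terms in the expansion of an outer term have $\Re(a-b)>\theta$. Those in the expansion of an inner term have $\Re(a-b)<\theta$.

The key estimate is the following. It is proved in Section~\ref{sec:transfer}.

\begin{proposition}\label{prop:transfer}
If $v$ is an outer term, then $(P_t-S)v$ is the sum of a negligible function and finitely many outer and inner terms of strictly higher level. The same holds for $(P_t-T)v$ if $v$ is an inner term.
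\end{proposition}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proofmain}
\emph{The regular part.} Let $N_*=\alpha$ if $\alpha$ is an integer, and $N_*=\lceil\alpha+\beta\rceil$ otherwise. For $1\le i<N_*$ the moment $\M(i)$ is finite and different from $1$. By \eqref{eq:mono} there are real polynomials $F^{\rm reg}(y,t)$ and $\sum_{n\ge1}\ell_nt^n$, of total degree less than $N_*$ and with $F^{\rm reg}(0,t)=0$, whose residual is
\begin{equation}\label{eq:reg}
\sum_{0\le j<N_*}t^je_j(y).
\end{equation}
Here $e_j$ is analytic and $O(|y|^{N_*-j})$ at $0$, and it is $O(|y|^{N_*-1-j}+|y|^\theta)$ at infinity.

Every integer at least $N_*$ either belongs to $\cA$ or is at least $\alpha+\beta$. A Taylor monomial $t^jy^i=t^{i+j}x^i$ of \eqref{eq:reg} with $i<\alpha$ is therefore an inner term or is negligible. After these monomials are subtracted, what remains of $t^je_j$ is an outer term if $j<\beta$. If $j\ge\beta$, then $N_*-1-j<\alpha$, so what remains is $O(t^jy^\theta)$ and is negligible. Thus \eqref{eq:reg} is a finite sum of outer and inner terms plus a negligible function.

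\emph{Removing an outer term.} Suppose the residual contains the outer term $t^b(\log t)^ke(y)$. Solve $f-Sf=e$ by Lemma~\ref{lem:outer}. Proposition~\ref{prop:wall} applies with $c=\theta$ and $m=\alpha+\beta-\Re b\le\alpha+\beta$. By \eqref{eq:closure}, $v:=t^b(\log t)^kf$ is an outer term of index $b$. Adding $v$ to $F$ replaces the given term of the residual by $(P_t-S)v$.

\emph{Removing an inner term.} Suppose the residual contains the inner term $t^a(\log t)^ke(x)$. Solve $g-Tg=e-\E e(X)$ by Lemma~\ref{lem:inner}. Apply Proposition~\ref{prop:wall} to $1/Z$, with $c=-\theta$ and $m=\beta-\Re a$. This uses only moments and roots of $Z$ with real part in $(\Re a-\beta,\theta]\subset(\alpha-\beta,\alpha)$.

The constant $\E e(X)$ has exponent $0\in\cR_-$. So all new exponents lie in $(\cB-a)+\N_0$ or in $-\cR_-+\N_0$. By \eqref{eq:closure}, $v:=t^a(\log t)^kg$ is an inner term of index $a$. Add $v$ to $F$, and add $t^a(\log t)^k\E e(X)$ to $\ell$. This replaces the given term by $(P_t-T)v$.

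\emph{Conclusion.} Remove all terms of the lowest level present, and repeat. By Proposition~\ref{prop:transfer} the lowest level increases each time, and there are finitely many levels. After finitely many steps the residual is negligible and
\[
\ell=\sum_n\ell_nt^n+\sum_{a\in\cA}t^a\Pi_a(t)
\]
with log-polynomials $\Pi_a$. Since $F=O((1+y)^r)$ for fixed $t$, Lemma~\ref{lem:compare} gives $\cL=\ell+O(t^r|\log t|^C)$. The number $r$ can be taken arbitrarily close to $\alpha+\beta$, and by (U) the function $\ell$ does not depend on this choice. \qed

\subsection{Passing between the regimes: proof of Proposition~\ref{prop:transfer}}\label{sec:transfer}
If $pq=t$, then
\begin{equation}\label{eq:sym}
h_t(p)=p\,\frac{1+q}{1+p},\qquad h_t(p)\,h_t(q)=t .
\end{equation}
Because of this symmetry, one lemma serves for both kinds of terms.

\begin{lemma}\label{lem:two}
Let $m\in\mathbb R$ and $n>0$. Suppose $w=\sum_sw_s+O(|p|^m)$ as $p\to0$, where the $w_s$ are finitely many modes with $\Re s<m$. For integers $0\le j<n$ and $0\le i<m-\Re s$ put
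\begin{gather*}
U_j:=q^j\Big[\tbinom Djw\Big]\Big(\frac p{1+p}\Big),\qquad
V_{s,i}:=p^i\Big[\tbinom{-D}iw_s\Big]\big(p(1+q)\big),\\
W_{s,i,j}:=p^iq^j\Big[\tbinom{-D}i\tbinom Djw_s\Big](p).
\end{gather*}
Then, for $p,q>0$ with $t=pq\le1/2$,
\begin{multline}\label{eq:two}
w(h_t(p))=\sum_jU_j+\sum_{s,i}V_{s,i}-\sum_{s,i,j}W_{s,i,j}\\
+O\Big(|\log t|^C\big(p^mq^n+t^n\ind_{p\ge1}+t^m\ind_{q\ge1}\big)\Big).
\end{multline}
\end{lemma}

\begin{proof}
By linearity we may assume that $w$ is a single mode of exponent $s$, or that $w=O(|p|^m)$ at $0$. Let
\[
\Psi(u,v):=w\Big(p\,\frac{1+v}{1+u}\Big).
\]
Let $\tau_v$ take the Taylor polynomial in $v$ with degrees $j<n$. In the first case let $\tau_u$ take the Taylor polynomial in $u$ with degrees $i<m-\Re s$. In the second case let $\tau_u=0$. By \eqref{eq:taylor}, the error in \eqref{eq:two} is $(1-\tau_u)(1-\tau_v)\Psi$ evaluated at $(u,v)=(p,q)$.

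Suppose $p,q\le1$. Then $|\log p|\le|\log t|$. On $[0,1]^2$ each derivative of $\Psi$ is $O(p^{\Re s}|\log t|^C)$ in the first case and $O(p^m)$ in the second. Taylor's formula bounds the error by $O(p^mq^n|\log t|^C)$.

Suppose $p\ge1$. Then $q\le t$ and $p/(1+p)\in[1/2,1]$, so $(1-\tau_v)\Psi=O(q^n)=O(t^n)$. In the first case $(1-\tau_v)\tau_u\Psi$ is a sum of terms $O(p^{\Re s+i}(1+\log p)^Cq^n)$. These are $O(p^mq^n)$ because $\Re s+i<m$.

Suppose $q\ge1$. Then $p\le t$ and $p(1+q)\in[t,2t]$. In the first case
\[
(1-\tau_u)\Psi=O(p^{m-\Re s}t^{\Re s}|\log t|^C)=O(t^m|\log t|^C),
\]
and in the second $\Psi=O(t^m)$. In both cases $(1-\tau_u)\tau_v\Psi$ is a sum of terms $O(p^m|\log p|^Cq^j)$. These are $O(p^mq^n|\log t|^C)$ because $|\log p|=|\log t|+\log q$ and $j<n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
The factor $(\log t)^k$ plays no role and we omit it.

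Let $v=t^bf(y)$ be an outer term. By Lemma~\ref{lem:K} we can apply Lemma~\ref{lem:two} to $w=Kf$ with $p=y$, $m=r-\Re b$ and $n=\beta'-\Re b$. After multiplication by $t^b$, the error is at most a constant times
\begin{equation}\label{eq:err}
|\log t|^C\big(y^rq^{\beta'}+t^{\beta'}\ind_{y\ge1}+t^r\ind_{q\ge1}\big).
\end{equation}
This is negligible, since $y^rq^{\beta'}=t^{\beta'}y^\theta$.

Put $a'=b+s+i\in\cA$ and $b'=b+j\in\cB$. By the choice of $r$ and $\beta'$, the ranges of $i$ and $j$ are exactly those for which $\Re a'<\alpha+\beta$ and $\Re b'<\beta$. Using \eqref{eq:taylor} we find the following.
\begin{itemize}
\item $t^bW_{s,i,j}$ is a corner term of index $(a',b')$.
\item $t^bU_j$ is $t^{b'}$ times a function of $y$ that is bounded at infinity. This function has an expansion of order $\alpha+\beta-\Re b'$, given by the corner terms with this $j$.
\item $t^bV_{s,i}$ is $t^{a'}$ times a polynomial in $\log t$ whose coefficients are functions of $q$, bounded at infinity. They have expansions of order $\beta-\Re a'$, given by the corner terms with this $(s,i)$.
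\end{itemize}

In \eqref{eq:two}, subtract $W_{s,i,j}$ from $U_j$ if $\Re(a'-b')<\theta$, and from $V_{s,i}$ if $\Re(a'-b')>\theta$. By \eqref{eq:orders}, the modified $U_j$ are $O(|y|^\theta)$ at $y=0$, and the modified $V_{s,i}$ are $O(|q|^{-\theta})$ at $q=0$. The subtracted modes are $O(|y|^\theta)$ as $y\to\infty$ in the first case, and bounded as $q\to\infty$ in the second. We have thus obtained outer terms of index $b'$ and inner terms of index $a'$.

Since $\Re s>\theta$, nothing is subtracted from $t^bU_0=Sv$. The other terms have levels $\Re b+j+\theta$ with $j\ge1$, or $\Re(b+s)+i$. All of these exceed $\Re b+\theta$.

Now let $v=t^ag(x)$ be an inner term, and put $w(q):=(Kg)(1/q)$. By \eqref{eq:sym}, $P_tv=t^aw(h_t(q))$. Use Lemma~\ref{lem:K} for $1/Z$, and apply Lemma~\ref{lem:two} with $(q,y)$ in place of $(p,q)$, $m=\beta'-\Re a$ and $n=r-\Re a$. The error is again \eqref{eq:err}.

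The three statements above hold with $t^a$ in place of $t^b$, with $a'=a+j$ and $b'=a+s+i$, and with the descriptions of $U_j$ and $V_{s,i}$ exchanged. Subtract $W_{s,i,j}$ from $V_{s,i}$ if $\Re(a'-b')<\theta$, and from $U_j$ otherwise. As before, this produces outer and inner terms. Since $\Re s>-\theta$, nothing is subtracted from $t^aU_0=Tv$. The other terms have levels $\Re a+j$ with $j\ge1$, or $\Re(a+s)+i+\theta$. All of these exceed $\Re a$.
\end{proof}

\section{The first singular terms}\label{sec:first}

Let $0<\Re s<\min(\alpha,1)$. The Mellin transform of $\log(1+y)$ is $\pi/(s\sin\pi s)$. From $\E X^s=\M(s)\E(1+X)^s$ we get $\E(1+X)^s=\A(s)/(1-\M(s))$. Since $\cL_1(t)=\E[G(t(1+X))-G(tX)]$, Fubini's theorem gives
\begin{equation}\label{eq:mellin}
\hat F_0(s)=\frac\pi{s\sin\pi s}\,\frac{\A(s)}{1-\M(s)},\qquad
\hat G=\M\hat F_0,\qquad\hat\cL_1=\A\hat G=\Phi .
\end{equation}
This proves the last assertion of Theorem~\ref{th:first}. At a simple non-integer root $\rho$ with $0<\Re\rho<\alpha+1$, the residue of $\hat F_0$ is $-c_\rho$, where
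\begin{equation}\label{eq:crho}
c_\rho:=\frac{\pi\A(\rho)}{\rho\sin(\pi\rho)\M'(\rho)},\qquad C_\rho=c_\rho\A(\rho).
\end{equation}

\begin{proof}[Proof of \eqref{eq:first}]
Let $N=\lceil\alpha\rceil$ and $\theta\in(N-1,\alpha)$. Take $\theta'\in(0,\theta)$ with $\theta'\ge\theta-1$. Expanding the logarithm in \eqref{eq:F0} gives $G=G_0+R$, where $G_0$ is a polynomial of degree at most $N-1$ vanishing at $0$, and $R=O(|y|^\theta)$. The residual of $(F_0,0)$ is $G\circ h_t-G\circ h_0$.

The part $G_0\circ h_t-G_0\circ h_0$ is divisible by $t$, and it vanishes if $\alpha\le1$. Use \eqref{eq:mono} to remove its monomials $t^jy^i$ with $i,j\ge1$ and $i+j\le N$. This is possible because $i<\alpha$. What is left is a polynomial in $t$ of degree at most $N$, plus an error. The error is $O(t(y+t)^N)$ for $y\le1$ and $O(ty^{N-1})$ for $y\ge1$, hence $O(t(y+t)^\theta)$.

For the other part put $e_t(x):=R(t(1+x))-R(tx)$. Then
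\[
R(h_t(y))-R(h_0(y))-e_t(x)=\int_0^t\Big[\frac1{1+y}R'\Big(\frac{y+u}{1+y}\Big)-R'(y+u)\Big]\dd u .
\]
The integrand is $O(y(y+u)^{\theta-1})$ for $y\le1$ and $O(1+y^{\theta-1})$ for $y\ge1$. So the integral is also $O(t(y+t)^\theta)$.

We have $e_t=O(t^\theta(1+|x|)^{\theta-1})$. Lemma~\ref{lem:inner}, with exponent $\theta'$, gives $g_t=O(t^\theta(1+|x|)^{\theta'})$ with $g_t-Tg_t=e_t-\E e_t(X)$. Adding $g_t(y/t)$ to $F$ replaces $e_t$ in the residual by $\E e_t(X)$ plus
\begin{equation}\label{eq:back}
Kg_t\Big(\frac{1+x}{1+y}\Big)-Kg_t(1+x)=O\big(t^\theta(1+x)^{\theta'}\min(1,y)\big)=O\big(t^{\theta-\theta'}(y+t)^\theta\big).
\end{equation}
The last step uses $\min(1,y)\le y^{\theta-\theta'}$.

The difference $\cL_1(t)-\E e_t(X)$ is a polynomial of degree at most $N-1$, which is zero if $\alpha\le1$. Lemma~\ref{lem:compare} now gives
\[
\cL=\cL_1+Q+O(t^{1+\theta}+t^{2\theta-\theta'}).
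\]
Take $\theta$ close to $\alpha$ and $\theta'$ close to $\max(\alpha-1,0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) By Theorem~\ref{th:first}, \eqref{eq:GGG} is equivalent to $\cL_1=C_\mu t^\alpha+O(t^{\alpha+\delta})$ for some $\delta>0$. If this holds, then $\hat\cL_1=\Phi$ continues to $0<\Re s<\alpha+\delta$ with $\alpha$ as its only pole. The converse, and the value $C_\mu=C_\alpha>0$, follow from Lemma~\ref{lem:shift}.

(ii) Since $\mu$ is not lattice, $0$ and $\alpha$ are the only roots on their vertical lines. Choose $\eta>0$ such that $\alpha+2\eta<1$, $[-2\eta,2\alpha+2\eta]\subset J$, and $0$ and $\alpha$ are the only roots with $-2\eta\le\Re s\le\alpha+2\eta$. We refine \eqref{eq:back}, where now $R=G$.

By \eqref{eq:mellin} and Lemma~\ref{lem:shift}, $G=c_\alpha y^\alpha+O(|y|^{\alpha+\eta})$. Hence $e_t=t^\alpha e_*+O(t^{\alpha+\eta})$ with $e_*(x)=c_\alpha((1+x)^\alpha-x^\alpha)$. Accordingly
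\[
g_t=t^\alpha g_*+O\big(t^{\alpha+\eta}(1+|x|)^{\theta'}\big),\qquad g_*-Tg_*=e_*-C_\alpha .
\]
The remainder contributes $O(t^{\alpha+\eta-\theta'}(y+t)^\theta)$ to \eqref{eq:back}.

At infinity $e_*=O(|x|^{-2\eta})$. By Proposition~\ref{prop:wall}, $g_*$ is a polynomial in $\log x$ plus $O(|x|^{-\eta})$ there, and $1-K$ maps this polynomial to $-C_\alpha$. With $\gamma:=C_\alpha/|\E\log Z|$, it follows that
\[
Kg_*(x)=-\gamma\log x+\text{const}+O(|x|^{-\eta})\qquad(x\to\infty).
\]
Now $(1+x)/(1+y)$ is at least $1$ and at least $\min(1,y)/(2t)$. Therefore
\[
Kg_*\Big(\frac{1+x}{1+y}\Big)-Kg_*(1+x)=\gamma\log(1+y)+O\big(t^\eta\min(1,y)^{1-\eta}\big),
\]
and this error is $O(t^\eta y^\theta)$. Lemma~\ref{lem:compare}, with $\lambda=1-\gamma t^\alpha$, gives
\[
(1-\gamma t^\alpha)\,\cL=\cL_1+O(t^{\alpha+\eta+\theta-\theta'}).
\]
For $\theta$ close to $\alpha$ and $\theta'$ small, the exponent exceeds $2\alpha$. Expanding $\cL_1$ by Lemma~\ref{lem:shift} yields \eqref{eq:second}.
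\end{proof}

\section{Logarithmic terms and divergence}\label{sec:log}

\subsection{Proof of Theorem~\ref{th:log}}
Non-resonance implies that
\begin{equation}\label{eq:NR}
b+\rho\notin\alpha+\Z\qquad\text{for all }b\in\Lambda-\cR_-,\ \rho\in\cR_+ .
\end{equation}
Taking $\rho=\alpha$, we see that $\Lambda-\cR_-$, which contains $\Lambda$, contains no integer.

Run the construction of Section~\ref{sec:proofmain} with $\beta>N$. Then $u:=F-F^{\rm reg}$ is a finite sum of outer and inner terms.

Replacing each inner term by the sum of its corner terms turns $u$ into $\sum_{b\in\cB}t^bu^+_b(y)$. This changes $u$ and $Ku$ by $O(t^{\beta'})$, locally uniformly in $y$. Doing the same to the outer terms instead gives $\sum_{a\in\cA}t^au^-_a(x)$, with error $O(t^r)$ locally uniformly in $x$. The functions $u^\pm$ depend on $t$ as log-polynomials. The expansions of $t^bu_b^+$ at $y=0$ and of $t^au^-_a$ at $x=\infty$ contain the same corner term of index $(a,b)$, namely the sum of all such corner terms of $u$.

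The residual is negligible. Expand it in $t$, first at fixed $y$ and then at fixed $x$, and use (U). For integers $0\le j<\beta$ we obtain
\begin{align}
(1-S)u_j^+&=e_j+\sum_{l=1}^jy^{-l}\Big[\tbinom DlKu^+_{j-l}\Big](h_0(y)),\label{eq:out}\\
(T-1)u^-_{\alpha+j}&=\Pi_{\alpha+j}-\sum_{l=1}^jx^l\Big[\tbinom{-D}lKu^-_{\alpha+j-l}\Big](1+x).\label{eq:in}
\end{align}

\emph{Step 1: $u_j^+$ does not depend on $t$.} We argue by induction on $j$. By \eqref{eq:out}, the difference $f$ of the functions $u_j^+$ at two values of $t$ satisfies $f=Sf$. If $f$ has a nonzero mode, then one whose exponent has least real part is fixed by $K$. Its exponent $a-j$ is therefore a root. This root is not in $\cR_-$, because $j\notin\Lambda-\cR_-$. Thus $f=O(|y|^\theta+|y|^r)$, and $f=0$ by Lemma~\ref{lem:outer}.

\emph{Step 2: the modes of $u_j^+$.} Let $w_{ij}$ be the mode of $u_j^+$ with exponent $\alpha+i-j$. By uniqueness in Lemma~\ref{lem:outer}, $u_0^++F^{\rm reg}(\cdot,0)=F_0$. Hence \eqref{eq:mellin} and Lemma~\ref{lem:shift} give $w_{00}=\sum_\rho c_\rho y^\rho$, with $\rho$ as in \eqref{eq:HN}. Taking modes in \eqref{eq:out} gives
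\begin{equation}\label{eq:rec}
w_{ij}=\sum_{k=0}^i\sum_{l=0}^jy^{k-l}\tbinom{-D}k\tbinom DlKw_{i-k,j-l}.
\end{equation}
The root $\alpha$ is simple, and $\alpha+i-j$ is not a root for $i\ne j$. By induction on $i+j$, the degree of $w_{ij}$ in $\log y$ is at most $\min(i,j)$.

Let $\gamma_{ij}$ be the coefficient of $y^{\rho+i-j}(\log y)^{\min(i,j)}$ in $w_{ij}$. For $n\ge1$, writing $\gamma=\gamma_{n-1,n-1}$, we read from \eqref{eq:rec} that
\begin{gather*}
(1-\M(\rho+1))\gamma_{n,n-1}=-\rho\gamma,\qquad(1-\M(\rho-1))\gamma_{n-1,n}=\rho\gamma,\\
-n\M'(\rho)\gamma_{nn}=-\rho^2\gamma+(\rho+1)\M(\rho+1)\gamma_{n,n-1}-(\rho-1)\M(\rho-1)\gamma_{n-1,n}.
\end{gather*}
So $n\gamma_{nn}=\chi(\rho)\gamma_{n-1,n-1}$, and $\gamma_{NN}=c_\rho\chi(\rho)^N/N!$.

\emph{Step 3: the inner equation.} We prove the theorem by induction on $N$, together with the following claim: up to a function independent of $x$, $u^-_{\alpha+N}$ has degree at most $N$ in $\log t$.

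Fix $k\ge N$ and, in the lattice case, the phase. Let $g$ and $\lambda$ be the coefficients of $(\log t)^k$ in $u^-_{\alpha+N}$ and in $\Pi_{\alpha+N}$. The operators $\binom{-D}l$ with $l\ge1$ annihilate constants. So \eqref{eq:in} and the induction hypothesis give $Tg-g=\lambda$.

Consider the modes of $g$ at infinity, with exponents measured in $x$. Those outside $\alpha+\Z$ have exponents $\alpha+N-b$ with $b\in\Lambda-\cR_-$. If one of them were nonzero with positive real part, then one with largest real part would be fixed by $K$. Its exponent would lie in $\cR_+$, contradicting \eqref{eq:NR}.

The other modes are the coefficients of $(\log t)^k$ in $t^{j-N-\alpha}w_{Nj}(tx)$. They vanish for $j<N$, and for $j>N$ their exponents are at most $\alpha-1<\theta$. Hence $g=w+O((1+|x|)^\theta)$, where $w=0$ if $k>N$ and
\[
w(x)=\frac1{N!}\sum_\rho c_\rho\chi(\rho)^Nt^{\rho-\alpha}x^\rho\qquad\text{if }k=N .
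\]
Integrate $Tg-g=\lambda$ against the law of $X$. The contribution of $g-w$ vanishes by invariance, and $Kw=w$. Thus $\lambda=\E[w(1+X)-w(X)]$.

For $k=N$ this is \eqref{eq:HN}, by \eqref{eq:crho}. For $k>N$ we get $\lambda=0$ and $g=Tg$, so $g$ is constant by Lemma~\ref{lem:inner}. \qed

\subsection{Proof of Theorem~\ref{th:sharp}}
Call a mode \emph{entire} if its coefficients $a_k$ extend to entire functions of $\log y$.

\begin{lemma}\label{lem:entire}
Let $Z$ take the values $z_-<1<z_+$ with probabilities $\mu_-$ and $\mu_+$. Let $c>0$ satisfy $\mu_+z_+^c>1+\mu_-z_-^c$. There is no finite sum $W$ of entire modes such that $F_0=W+O(y^c)$ as $y\searrow0$.
\end{lemma}

\begin{proof}
Suppose that $W$ exists. Decrease $c$ slightly, so that neither $c$ nor any $c-\Re s$, with $s$ an exponent of $W$, is an integer. For small $y>0$, the equation $F_0-SF_0=\log(1+y)$ can be rewritten as $F_0=BF_0$, where
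\[
Bf(y):=\frac1{\mu_+}\Big[f\Big(\frac y{z_+-y}\Big)-\mu_-f\Big(\frac{z_-y}{z_+}\Big)+\log\Big(1-\frac y{z_+}\Big)\Big].
\]
On the Riemann surface of the logarithm let
\[
\Omega:=\{0<|y|<\delta,\ |\arg y|<2\pi-|y|^{1/2}\}.
\]
For small $\delta$, the two substitutions in $B$ shrink $|y|$ by a fixed factor and change $\arg y$ by $O(|y|)$. They therefore map $\Omega$ into itself. By the condition on $c$, the linear part of $B$ is a strict contraction for the norm $\sup|f(y)|/|y|^c$, both on $\Omega$ and on $(0,\delta)$.

By \eqref{eq:taylor}, $BW-W$ is a finite sum of entire modes with exponents of real part less than $c$, plus $O(|y|^c)$ on $\Omega$. On $(0,\delta)$ it is $O(y^c)$, because $BF_0=F_0$. So these modes vanish by (U). It follows that $B^kW$ converges on $\Omega$ to a holomorphic function, which equals $F_0$ on $(0,\delta)$.

Thus $F_0$ continues analytically across the negative axis near $0$. Let $U(x):=\mathbb P(1+X>x)$. By \eqref{eq:F0}, $\Im F_0(e^{i\phi}/x)\to\pi U(x)$ as $\phi\nearrow\pi$, at every continuity point of $U$. As $U$ is right-continuous, it is real analytic on $(1/\delta,\infty)$.

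Since $X$ has the law of $Z(1+X)$,
\[
\mu_+U(x)=U(z_+x+1)-\mu_-U(z_+x/z_-).
\]
So if $U$ is analytic on $(x_0,\infty)$, it is analytic on $(x_0/z_+,\infty)$. Hence $U$ is analytic on $(0,\infty)$. This is impossible, because $U=1$ on $(0,1)$ and $U(x)\to0$ as $x\to\infty$.
\end{proof}

\begin{proof}[Proof of (a)]
The equation $\M(s)=1$ is quadratic in $z^s$, so the roots are $0$ and $\alpha$. As $\alpha$ is irrational, $\mu$ is non-resonant.

By Proposition~\ref{prop:wall}, $F_0$ has expansions of every order with exponents in $\{1,2,\dots\}\cup(\alpha+\N_0)$. Take modes in $F_0-SF_0=\log(1+y)$. The modes with integer exponents are monomials. The others are obtained from $w_{00}=\sum c_\rho y^\rho$ by the recursion \eqref{eq:rec} with $j=0$. If $w_{00}$ were entire, they would all be entire, contradicting Lemma~\ref{lem:entire} with $c$ large.

Hence $c_\rho$ does not decay faster than every exponential in $|\Im\rho|$. By \eqref{eq:crho}, $|c_\rho|^2=O(|C_\rho|)$, so neither does $C_\rho$. In particular infinitely many $C_\rho$ are nonzero, and $H_0$ is not constant.

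On $\alpha+(2\pi i/d)\Z$, the function $\chi$ is a quadratic polynomial with leading coefficient
\[
\frac{1-\M(\alpha+1)\M(\alpha-1)}{\M'(\alpha)\,(1-\M(\alpha+1))\,(1-\M(\alpha-1))}.
\]
This is nonzero, since $\M(\alpha+1)\M(\alpha-1)>\M(\alpha)^2=1$ by the Cauchy--Schwarz inequality. Fourier coefficients are bounded by the supremum norm, so \eqref{eq:HN} gives
\[
|C_\rho|\,e^{u|\chi(\rho)|}\le\sum_{N\ge0}\|H_N\|_\infty u^N .
\]
If the right-hand side were finite, $C_\rho$ would have Gaussian decay, which we have just excluded.
\end{proof}

\begin{proof}[Proof of (b)]
This law is not lattice, and $\M(s)=(3^s+16^{-s})/2$. Since $\M(1/2)<1<\M(1)$, we have $1/2<\alpha<1$. All roots in $\cR_+$ are simple, because $\sqrt3\log3>\frac14\log16$ implies $\M'(s)\ne0$ for $\Re s\ge1/2$. By \eqref{eq:mellin}, $\Phi$ and $\hat F_0$ therefore have the same poles in $0<\Re s<1$.

Suppose $\cL$ had a finite expansion with remainder $O(t)$. As $2\alpha>1$, Theorem~\ref{th:first} shows that $\cL_1$ would have one too. Its Mellin transform $\Phi$ would then have finitely many poles in $0<\Re s<1$. By Lemma~\ref{lem:shift}, $F_0$ would be a finite sum of powers plus $O(y^c)$ for every $c<1$. But $3^c>2+16^{-c}$ for $c$ close to $1$, so this contradicts Lemma~\ref{lem:entire}.
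\end{proof}

\end{document}
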